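# A short proof of generic super-exponential stability of elliptic equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bounemoura's theorem that a generic Diophantine elliptic equilibrium of an analytic Hamiltonian is stable for a doubly exponentially long time. One averaging lemma gives all the normal forms we need. The geometric part of Nekhoroshev theory reduces to one induction on the rank of the resonances met during a time interval. We also show that the original hypothesis is not prevalent, and we give an elementary proof that the conclusion does hold generically.

## 1. Introduction

### Setting

Write $|\cdot|$ for the Hermitian norm and the associated operator norms, and $|\cdot|_1$ for the $\ell^1$ norm. Put
$$\mathcal D_R=\{z\in\mathbb C^{2n}:|z|<R\},\qquad I_j=\tfrac12(z_j^2+z_{n+j}^2),$$
$$B_{\mathbb C}=\{x\in\mathbb C^n:|x|_1<2\},\qquad B=B_{\mathbb C}\cap\mathbb R^n .$$
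The map $I$ sends $\mathcal D_2$ into $B_{\mathbb C}$, and $|I(z)-I(z')|_1\le 2|z-z'|$ on $\mathcal D_2$. A holomorphic map is *real* if it commutes with complex conjugation.

As in [B], we consider a real holomorphic Hamiltonian with Diophantine frequency:
$$H=\alpha\cdot I+f,\quad f=O(|z|^3),\quad \sup_{\mathcal D_3}|f|\le\rho,\quad |k\cdot\alpha|\ge\gamma|k|_1^{-\tau}\ \ (k\in\mathbb Z^n\setminus 0). \tag{A}$$
Set $a=1/(1+\tau)$. The Birkhoff polynomial $h_m=h^1+\dots+h^m$, with $h^j$ homogeneous of degree $j$, is uniquely defined by the requirement that $H\circ\Phi=h_m(I)+O(|z|^{2m+1})$ for some symplectic $\Phi=\mathrm{id}+O(|z|^2)$.

The Hamiltonian (A) arises from a fixed germ $\hat H=\alpha\cdot I+O(|z|^3)$, with Birkhoff polynomials $\hat h_m$, by the scaling
$$H(z)=\lambda^{-2}\hat H(\lambda z),\qquad h_m(x)=\lambda^{-2}\hat h_m(\lambda^2x),\qquad \lambda=\kappa\rho. \tag{1}$$
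Here $\kappa>0$ is a constant chosen so that (A) holds for all small $\rho$.

Let $\Pi_\Lambda$ be the orthogonal projection onto a subspace $\Lambda\subset\mathbb R^n$. A function $h$ belongs to $SDM^{\tau'}_{\gamma'}(U)$ if the following holds. For every integer $L\geq1$, every $\Lambda\neq0$ such that $\Lambda^\perp$ is spanned by integer vectors with entries bounded by $L$, and every $x\in U$,
$$|\Pi_\Lambda\nabla h(x)|\le\gamma'L^{-\tau'}\ \Longrightarrow\ |\Pi_\Lambda\nabla^2h(x)v|>\gamma'L^{-\tau'}|v|\quad\text{for all }v\in\Lambda\setminus0 .$$

Besides the Diophantine condition, **condition (G)** of [B, §1] requires that all Birkhoff polynomials of order $m\ge2$ belong to $SDM^{\tau'}_{\gamma'}$. This can be read as a condition on $h_m$ in $B$, or on $\hat h_m$ in a fixed ball around $0$. We cover both readings.

### Results

**Theorem A** ([B, Theorem 1.1]). *Assume (A) and (G). There is $\rho_0>0$ such that, for $\rho\le\rho_0$, every real solution with $|I(0)|_1<1$ satisfies*
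$$|I(t)-I(0)|_1<C\rho/\gamma\qquad\text{for}\quad |t|\le\exp\exp\big(c(\gamma/\rho)^a\big). \tag{$*$}$$
*Here $C=C(n,\tau)$ and $c=c(n,\tau,\tau')>0$. The threshold $\rho_0$ depends only on $n,\gamma,\tau,\gamma',\tau'$, and in the second reading also on $\kappa$ and the ball.*

The time in [B] is written $\exp(\rho^{-a'}\exp(c_2a'\rho^{-a}))$. For any $a'>0$, the time in $(*)$ exceeds this when $c_2=c\gamma^a/(2a')$ and $\rho$ is small. So we recover the exponents of [B], with $c_1=C/\gamma$ and $c_2$ independent of $\gamma'$.

The genericity discussion in the appendix of [B] lets $\gamma'$ depend on $m$. Our proof allows any $\gamma'_m=e^{-o(m)}$. With no control on $\gamma'_m$, neither our proof nor that of [B] applies, because $m\to\infty$ as $\rho\to0$ and the threshold depends on $\gamma'$.

Condition (G) is asserted in [B] to be prevalent. That assertion is incorrect: for $n\ge3$, condition (G) fails on an open set of formal series, even if $\gamma'$ depends on $m$ (Section 7). The next theorem supplies the genericity.

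**Theorem B.** *There are an integer $\ell=\ell(n)$ and a nonzero polynomial function $\Delta$, on the space $\mathcal Q$ of real polynomials in $n$ variables with terms of degrees $2,\dots,\ell$, with the following property. If $\alpha$ is Diophantine and $\Delta(\hat h^2+\dots+\hat h^\ell)\ne0$, then the Hamiltonian (1) satisfies $(*)$ for all small $\rho$, with $C$ and $c$ depending only on $n$ and $\tau$.*

For $\tau>n-1$, this hypothesis holds for Lebesgue almost every $\hat h_\ell$, whatever the higher terms are. Hence $(*)$ holds on a set of Birkhoff series that is prevalent in the sense of [HSY] and contains every series satisfying (G).

### Previous work

Morbidelli and Giorgilli [MG] first obtained doubly exponential stability, under a convexity assumption, by applying Nekhoroshev's theorem [Ne77] to a Birkhoff normal form. Bounemoura [B] replaced convexity by (G); see also [Ni13]. His proof quotes the Birkhoff estimates of [GDFGS] and adapts [BN], which uses up to $n$ nested periodic normal forms and Dirichlet approximations chosen along the orbit.

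The strongest result I know is due to Bounemoura, Fayad and Niederman [BFN]. It holds under an open, dense, full-measure condition on the jet of the Hamiltonian of order $n^2+4$, and it also treats non-Diophantine frequencies. Theorem B is a version of it with a larger jet order. The proof in [BFN] uses an inductive algorithm of resonant normal forms, together with Nekhoroshev's theorem that steepness is generic [Ne73]. The modern proof of the latter [Ba] uses Yomdin's reparametrization lemma and codimension estimates for algebraic varieties.

The classical proofs of Nekhoroshev's theorem cover action space by resonant blocks [Ne77, GCB]. So does the simplified proof [BL], which is written for a convex model and polynomial times.

### What is new

Apart from the example in Section 7, the contribution is the proof.

1. We normalize in a thin neighbourhood of the tori visited by an orbit segment, with a single small-divisor threshold. The same lemma gives the Birkhoff estimate.
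2. Confinement follows from one induction (Step 2 of Proposition 3). It needs no resonant blocks, periodic approximations or nested resonant normal forms.
3. Genericity follows from Lagrange interpolation and a volume count.

The proof of Theorem A, in Sections 2–5, uses only Cauchy estimates, linear algebra and the definition of $h_m$. Theorem B also uses the Tarski–Seidenberg theorem.

Several ideas are borrowed. The two-stage scheme is from [MG]. Lemma 1 is a standard Lie-series iteration (compare [P]), with Fourier modes in Cartesian coordinates as in [FGB]. The principle that a drifting orbit must lose a resonance is Nekhoroshev's. Steepness along curves in rational subspaces, and its derivation from a Morse condition, come from [Ni07, BN].

Unless stated otherwise, $C$ denotes constants depending only on $n$ and $\tau$.

## 2. Averaging

Our sign convention is that $\{F,\chi\}$ is the derivative of $F$ along the flow of $\chi$. Let $R_\theta$ be the time-one map of $\theta\cdot I$. It is linear and symplectic, and it is unitary for real $\theta$. For complex $\theta$ its norm is $\exp(\max_j|\operatorname{Im}\theta_j|)$.

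A holomorphic function on an open set invariant under the real rotations $R_\theta$ is the sum of its *modes*
$$F_k(z)=(2\pi)^{-n}\int_{[0,2\pi]^n}F(R_\theta z)e^{-ik\cdot\theta}\,d\theta,\qquad k\in\mathbb Z^n .$$
They satisfy $F_k\circ R_\theta=e^{ik\cdot\theta}F_k$. Consequently $\{F_k,G_l\}$ has mode $k+l$, and
$$\{F_k,h(I)\}=i\,(k\cdot\nabla h(I))\,F_k. \tag{2}$$
For $S\subset\mathbb Z^n$ write $F_S=\sum_{k\in S}F_k$.

Let $X\subset\mathbb C^{2n}$ be bounded and invariant under real rotations and conjugation. Let $X_s$ be its open $s$-neighbourhood. With $w=1/100$, put
$$|F|_s=\sup_{X_s}(|F|+|\nabla F|),\qquad \|F\|_s=\sum_k e^{w|k|_1}|F_k|_s .$$
The norm $|\cdot|_s$ is submultiplicative. Cauchy's estimate, applied to each $\{F_k,G_l\}$, gives
$$\|\{F,G\}\|_{s-d}\le \frac2d\,\|F\|_s\|G\|_s\qquad(0<d<s\le1). \tag{3}$$
There is also a constant $C_0=C_0(n)$ such that
$$\|F\|_s\le C_0\sup_{\mathcal D_R}|F|\qquad\text{if } R\in\{2,3\}\text{ and }X_s\subset\mathcal D_{R-0.1}. \tag{4}$$
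Indeed, shifting the contour to $|\operatorname{Im}\theta_j|=2w$ gives $|F_k|\le e^{-2w|k|_1}\sup_{\mathcal D_R}|F|$ on $\mathcal D_{R-0.08}$. Cauchy's estimate then bounds $\nabla F_k$.

**Lemma 1.** *Let $h$ be a real polynomial, $S=-S\subset\mathbb Z^n$ a finite set, $N\ge1$ an integer, and $0<\sigma\le1/2$. Let $f$ be real with $\|f\|_{2\sigma}\le\varepsilon$. Assume that*
$$\Big|\frac1{k\cdot\nabla h(I)}\Big|_{2\sigma}\le\min\big(A,\,A'e^{w|k|_1}\big)\quad(k\in S),\qquad 50NA\varepsilon\le\sigma .$$
*Then there is a real symplectic holomorphic embedding $\Phi:X_\sigma\to X_{2\sigma}$, whose image contains $X$, such that $|\Phi-\mathrm{id}|\le2A'\varepsilon$ and*
$$(h(I)+f)\circ\Phi=h(I)+g,\qquad \|g\|_\sigma\le2\varepsilon,\qquad\|g_S\|_\sigma\le2^{-N}\varepsilon .$$
*If $0\in X$ and $f=O(|z|^3)$, then $\Phi=\mathrm{id}+O(|z|^2)$ and $g_S=O(|z|^{N+3})$.*

*Proof.* Let $d=\sigma/N$. Suppose that after $\nu<N$ steps the Hamiltonian is $h(I)+F$, and that with $s=2\sigma-\nu d$,
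$$\|F\|_s\le(2-2^{-\nu})\varepsilon,\qquad\|F_S\|_s\le2^{-\nu}\varepsilon .$$
This holds for $\nu=0$ with $F=f$. Define
$$\chi=\sum_{k\in S}\frac{F_k}{i\,k\cdot\nabla h(I)},\qquad \mathcal L=\{\,\cdot\,,\chi\}.$$
The function $\chi$ is real, and $\mathcal L\,h(I)=-F_S$ by (2). Moreover $\|\chi\|_s\le2^{-\nu}A\varepsilon\le2^{-\nu}d/50$, so the flow of $\chi$ maps $X_{s-d}$ into $X_s$ for complex times $|t|\le2$. Taylor expansion in $t$ shows that its time-one map $\phi_\nu$ satisfies
$$(h(I)+F)\circ\phi_\nu=h(I)+F-F_S+E,\qquad E=\sum_{j\ge1}\frac{\mathcal L^j}{j!}\Big(F-\frac{F_S}{j+1}\Big).$$

Applying (3) $j$ times with step $d/j$ gives
$$\frac1{j!}\|\mathcal L^jG\|_{s-d}\le u^j\|G\|_s,\qquad u=\frac{2e\|\chi\|_s}d\le\frac{2^{-\nu}}8 .$$
Comparing modes, $\|F-F_S/(j+1)\|_s\le\|F\|_s\le2\varepsilon$. Hence $\|E\|_{s-d}\le4u\varepsilon\le2^{-\nu-1}\varepsilon$. Thus $F-F_S+E$ satisfies the inductive bounds for $\nu+1$.

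Take $\Phi=\phi_0\circ\dots\circ\phi_{N-1}$. At step $\nu$ we have $|\nabla\chi|\le2^{-\nu}\min(A,A')\varepsilon$, which gives the bound on $\Phi-\mathrm{id}$. The backward flows, run successively from a point of $X$, move it by at most $2A\varepsilon<\sigma$. So the image of $\Phi$ contains $X$.

Finally, taking modes does not lower the order of vanishing at $0$. If $F=O(|z|^3)$ and $F_S=O(|z|^{\nu+3})$, then $\chi=O(|z|^{\nu+3})$ and $E=O(|z|^{\nu+4})$. The last assertion follows by induction. ∎

## 3. The Birkhoff estimate

**Lemma 2.** *There is $c_*=c_*(n,\tau)>0$ with the following property. Assume (A) and $m^{1+\tau}\rho\le c_*\gamma$. Then there is a real symplectic holomorphic embedding $\Phi:\mathcal D_{2.8}\to\mathcal D_3$, whose image contains $\mathcal D_{2.7}$, with*
$$|\Phi-\mathrm{id}|\le C\rho/\gamma,\qquad \sup_{\mathcal D_2}|H\circ\Phi-h_m(I)|\le C\rho\, e^{-m/2}.$$
*Moreover,*
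$$|h^j(x)|\le C\rho\,(|x|_1/3)^j\qquad(x\in\mathbb C^n,\ 2\le j\le m). \tag{5}$$

*Proof.* Apply Lemma 1 with
$$h(I)=\alpha\cdot I,\quad X=\mathcal D_{2.7},\quad\sigma=0.1,\quad N=2m,\quad S=\{k:0<|k|_1\le2m\}.$$
We may take $\varepsilon=C_0\rho$, $A=(2m)^\tau/\gamma$ and $A'=\gamma^{-1}\sup_{t\ge0}t^\tau e^{-wt}$. The smallness condition holds if $c_*$ is small.

Each monomial in the coordinates $z_j\pm iz_{n+j}$ is a mode $k$, with $|k|_1$ at most its degree. Those of mode $0$ are monomials in $I$. Since $g_S=O(|z|^{2m+3})$, the Taylor polynomial of $H\circ\Phi$ of degree $2m$ is a polynomial in $I$. It is therefore $h_m(I)$.

By Cauchy's estimate on complex lines, the homogeneous part of $g$ of degree $j$ is bounded by $2\varepsilon(|z|/2.8)^j$. Summing over $j>2m$ gives the remainder estimate, because $(2/2.8)^2<e^{-1/2}$. To obtain (5), evaluate the part of degree $2j$ at $z=(\sqrt{2x_1},\dots,\sqrt{2x_n},0,\dots,0)$. ∎

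Summing (5) on $|x|_1\le2.5$ and applying Cauchy's estimate, we get, for small $\rho$,
$$|\nabla^2h_m|\le1,\qquad|\nabla^3h_m|\le1\qquad\text{on }B_{\mathbb C}. \tag{6}$$

## 4. The Nekhoroshev estimate

A *path* is a continuous map from a compact interval. It is *parallel to* $\Lambda$ if it lies in a translate of $\Lambda$.

**Definition.** Let $p\ge1$. A function $h$ is *$(p,\bar r)$-steep* if the following holds for all $0<r\le\bar r$. Whenever $\Lambda$ is spanned by integer vectors with $|k|_1\le1/r$, every path in $B$ parallel to $\Lambda$ and of diameter at least $r$ contains a point where $|\Pi_\Lambda\nabla h|\ge r^p$.

**Proposition 3.** *There is $K_0=K_0(n)$ with the following property. Let $K\ge K_0$ be an integer, and put $q=p+n+1$ and $\delta=K^{-q^n}$. Let $h$ be a $(p,1/K)$-steep real polynomial with $|\nabla^2h|\le1$ on $B_{\mathbb C}$. Let $f$ be real and holomorphic, with $|f|\le\delta^6$ on $\mathcal D_2$. Then every real solution of $h(I)+f$ with $|z(0)|\le1.5$ satisfies*
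$$|z(t)|<1.6,\qquad|I(z(t))-I(z(0))|\le2/K\qquad\text{for }|t|\le e^{wK}.$$

*Proof.* Write $x(t)=I(z(t))$ and $\omega(t)=\nabla h(x(t))$. Call a compact time interval $J$ *admissible* if its length is at most $e^{wK}$ and $|z(t)|\le1.6$ on $J$. For such $J$ define
$$\Lambda(J)=\operatorname{span}_{\mathbb R}\{k\in\mathbb Z^n:\ |k|_1\le K,\ \ |k\cdot\omega(t)|\le\delta\text{ for some }t\in J\}.$$
Note that $\Lambda(J')\subset\Lambda(J)$ when $J'\subset J$, and that $\delta\le K^{-3}$.

**Step 1: the actions move along $\Lambda(J)$.** We claim that
$$\operatorname{dist}\big(x(t)-x(t'),\Lambda(J)\big)\le\delta\qquad(t,t'\in J). \tag{7}$$

Take
$$X=\{R_\theta z(t):\theta\in\mathbb R^n,\ t\in J\},\qquad\sigma=\delta^2,\qquad S=\{k\notin\Lambda(J):|k|_1\le K\}.$$
Then $X_{2\sigma}\subset\mathcal D_{1.9}$. For $k\in S$, the function $u=k\cdot\nabla h(I)$ satisfies $|u|>\delta$ on $X$ and $|\nabla u|\le2K$ on $\mathcal D_2$. So $|u|\ge\delta/2$ on $X_{2\sigma}$, and
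$$|1/u|_{2\sigma}\le2\delta^{-1}+8K\delta^{-2}\le\delta^{-3}.$$
Lemma 1 applies with $A=A'=\delta^{-3}$, $N=K$ and $\varepsilon=C_0\delta^6$, since $50C_0K\delta\le1$.

For $t\in J$, the curve $\zeta(t)=\Phi^{-1}(z(t))$ is a solution of $h(I)+g$ in $X_\sigma$. It satisfies $|I(\zeta(t))-x(t)|\le4A\varepsilon$. Let $v$ be a unit vector orthogonal to $\Lambda(J)$. By (2), $v\cdot I$ Poisson-commutes with every mode in $\Lambda(J)$. Every other mode lies in $S$ or has $|k|_1>K$. Hence
$$\Big|\frac d{dt}\,v\cdot I(\zeta(t))\Big|\le2\sum_{k\notin\Lambda(J)}|g_k|_\sigma\le2\big(2^{-K}+2e^{-wK}\big)\varepsilon\le6e^{-wK}\varepsilon .$$
Thus $|v\cdot(x(t)-x(t'))|\le6\varepsilon+8A\varepsilon\le\delta$, which proves (7).

**Step 2: induction on the rank.** Put $r_d=K^{-q^{n-d}}$, so that $r_0=\delta$, $r_{d-1}=r_d^q$ and $r_n=1/K$. We claim that for every admissible $J$,
$$\dim\Lambda(J)\le d\quad\Longrightarrow\quad\operatorname{diam}x(J)\le2r_d. \tag{8}$$

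For $d=0$ this follows from (7). Assume it for $d-1$, and suppose that it fails for $d$ and some $J$. Then $\Lambda=\Lambda(J)$ has dimension exactly $d$.

Let $x(t_0)$ be an endpoint of a diameter of $x(J)$. By (7), the path $x(t_0)+\Pi_\Lambda(x(t)-x(t_0))$ stays within $\delta$ of $x(t)$. So it has diameter at least $r_d$, and it lies in $B$ because $|x(t)|_1\le1.28$. Since $K\le1/r_d$, steepness gives $t_*\in J$ with
$$|\Pi_\Lambda\omega(t_*)|\ge r_d^p-\delta. \tag{9}$$

Shrink $J$ continuously towards $t_*$ to obtain an interval $J'\ni t_*$ with $\operatorname{diam}x(J')=3r_{d-1}$. By the induction hypothesis $\dim\Lambda(J')\ge d$, so $\Lambda(J')=\Lambda$. Hence $\Lambda$ has a basis of integer vectors $k_1,\dots,k_d$ with
$$|k_i|_1\le K,\qquad|k_i\cdot\omega(t_*)|\le\delta+3Kr_{d-1}\le4Kr_{d-1}.$$

Let $k_1^*,\dots,k_d^*$ be the dual basis of $\Lambda$. The length of $k_i^*$ is the volume spanned by the $k_j$ with $j\ne i$, divided by the volume spanned by all the $k_j$. The latter volume is the square root of a positive integer, so $|k_i^*|\le K^{d-1}$. Since $\Pi_\Lambda\omega=\sum_i(k_i\cdot\omega)k_i^*$, inequality (9) gives
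$$r_d^p\le\delta+4nK^nr_{d-1}\le5nK^nr_d^{\,p+n+1}\le\frac{5n}K\,r_d^p .$$
This is impossible for $K>5n$, which proves (8).

**Conclusion.** Taking $d=n$ gives $\operatorname{diam}x(J)\le2/K$ for every admissible $J$. If $0\in J$, it follows that on $J$
$$|z(t)|^2=2|x(t)|_1\le1.5^2+4\sqrt n/K<1.6^2 .$$
So the solution cannot reach the sphere $|z|=1.6$ while $|t|\le e^{wK}$. ∎

## 5. Proof of Theorem A

From now on, $m=\lfloor(c_*\gamma/\rho)^a\rfloor$.

**Proposition 4.** *Assume (A). Let $p\ge1$, $q=p+n+1$ and $b=1/(24q^n)$. If $\rho$ is small in terms of $n,\gamma,\tau,p$, and $h_m$ is $(p,e^{-bm})$-steep, then $(*)$ holds with $C=C(n,\tau)$ and $c=bc_*^a/2$.*

*Proof.* Let $K=\lceil e^{bm}\rceil$ and $\delta=K^{-q^n}$. For small $\rho$ we have $K_0\le K\le e^{2bm}$, and therefore $\delta^6\ge e^{-m/2}$. By Lemma 2 and (6), Proposition 3 applies to $H\circ\Phi$ with $h=h_m$.

If $|I(z(0))|_1<1$, then $\zeta(0)=\Phi^{-1}(z(0))$ is real and $|\zeta(0)|\le\sqrt2+C\rho/\gamma\le1.5$. Let $\zeta(t)$ be the corresponding solution of $H\circ\Phi$. For $|t|\le e^{wK}$ we have $z(t)=\Phi(\zeta(t))$, and
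$$|I(z(t))-I(z(0))|_1\le2\sqrt n/K+4\sup|\Phi-\mathrm{id}|<C\rho/\gamma .$$
Finally, $wK\ge\exp(c(\gamma/\rho)^a)$ for small $\rho$. ∎

**Lemma 5.** *If $h\in SDM^{\tau'}_\mu(B)$ and $|\nabla^3h|\le1$ on $B$, then $h$ is $(p,\min(\mu,1/4))$-steep with $p=2n\tau'+4$.*

*Proof.* Take $r\le\min(\mu,1/4)$, and a subspace $\Lambda$ and a path as in the definition of steepness. By Cramer's rule and Hadamard's inequality, $\Lambda^\perp$ is spanned by integer vectors with entries bounded by $L=\lfloor r^{-n}\rfloor$. Put $\eta=r^{n\tau'+1}$, so that $r^p\le\eta\le\mu L^{-\tau'}$.

Let $x$ be an endpoint of a diameter of the path. If $|\Pi_\Lambda\nabla h(x)|>\eta$, we are done. Otherwise $|\Pi_\Lambda\nabla^2h(x)v|\ge\eta|v|$ for all $v\in\Lambda$. Choose $y$ on the path with $|y-x|=\eta r$. Taylor's formula gives
$$|\Pi_\Lambda(\nabla h(y)-\nabla h(x))|\ge\eta^2r-\tfrac12\eta^2r^2\ge2\eta^2r^2=2r^p .$$
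So $x$ or $y$ is the required point. ∎

*Proof of Theorem A.* For small $\rho$, condition (G) gives $h_m\in SDM^{\tau'}_\mu(B)$. Here $\mu=\gamma'$ in the first reading, and $\mu=\lambda^2\gamma'$ in the second, by (1). Take $p=2n\tau'+4$. In either reading, $\min(\mu,1/4)\ge e^{-bm}$ for small $\rho$, and this remains true if $\gamma'$ is replaced by $\gamma'_m=e^{-o(m)}$. The theorem now follows from (6), Lemma 5 and Proposition 4. ∎

## 6. Genericity: proof of Theorem B

Consider a path in a $d$-dimensional subspace along which the projected gradient vanishes. A point of the path with prescribed first coordinate has $d-1$ free coordinates but imposes $d$ conditions. With enough such points, the system is overdetermined. We make this count quantitative.

Put
$$N=n^2+1,\qquad p=nN^2+1,\qquad\ell=p+1 .$$
A *configuration* consists of orthonormal vectors $e_1,\dots,e_d\in\mathbb R^n$, with $1\le d\le n$, and points
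$$y_j=\frac jN\,e_1+\sum_{i=2}^du_{ji}e_i,\qquad u_{ji}\in[-1,1],\quad1\le j\le N .$$
For $0<r\le1$, a configuration defines a linear map
$$T_r:\mathcal Q\to\mathbb R^{Nd},\qquad T_rQ=\big(e_i\cdot\nabla Q(ry_j)\big)_{j,i}.$$
Call $(Q,r)$ *bad* if, for some configuration, all entries of $T_rQ$ are at most $3r^p$ in absolute value.

**Lemma 6.** *For every ball $V\subset\mathcal Q$, the set of $Q\in V$ for which $(Q,r)$ is bad has Lebesgue measure $O(r)$ as $r\to0$.*

*Proof.* In this proof, constants depend on $n$ and $V$.

We first show that $T_r$ has a right inverse of norm at most $Cr^{-N}$. In the coordinates $Y_i=e_i\cdot y$, consider
$$Q(y)=\int_0^{Y_1}P_1(t)\,dt+\sum_{i=2}^dY_iP_i(Y_1),\qquad\deg P_i\le N,\quad P_i(0)=0 .$$
This polynomial belongs to $\mathcal Q$. Given $v=(v_{ji})$, use Lagrange interpolation to arrange
$$P_i(j/N)=v_{ji}\quad(i\ge2),\qquad P_1(j/N)=v_{j1}-\sum_{i\ge2}u_{ji}P_i'(j/N).$$
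Then $T_1Q=v$, and the coefficients of $Q$ are at most $C|v|$. The polynomial $Q^r(y)=rQ(y/r)$ satisfies $T_rQ^r=v$, and its coefficients are at most $Cr^{-N}|v|$.

Thus all $Nd$ singular values of $T_r$ are at least $r^N/C$. Put $\eta=r^p$. For each fixed configuration,
$$\operatorname{meas}\{Q\in V:|T_rQ|\le C\eta\}\le C'(\eta r^{-N})^{Nd}. \tag{10}$$

For fixed $d$, the configurations form a bounded subset of a Euclidean space of dimension $nd+N(d-1)\le Nd-1$. They therefore have an $\eta$-net consisting of at most $C\eta^{1-Nd}$ configurations. The vector $T_rQ$ is Lipschitz in the configuration, uniformly for $Q\in V$ and $r\le1$. So every bad $Q\in V$ lies in the set (10) of some configuration in the net. The total measure is at most
$$C\sum_{d=1}^n\eta^{1-Nd}(\eta r^{-N})^{Nd}\le Cr^{p-nN^2}=Cr.\qquad∎$$

**Lemma 7.** *There is a nonzero polynomial function $\Delta$ on $\mathcal Q$ with the following property. If $\Delta(Q_0)\ne0$, there are a ball $V$ around $Q_0$ and $\bar r>0$ such that $V\times(0,\bar r]$ contains no bad pair.*

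*Proof.* The Tarski–Seidenberg theorem [BCR, §2.2] states that a projection of a semialgebraic set is semialgebraic. Hence whether $(Q,r)$ is bad is determined by the signs of finitely many nonzero polynomials $F_i(Q,r)$. Dividing by powers of $r$, we may assume that $F_i(\cdot,0)\not\equiv0$. Set $\Delta=\prod_iF_i(\cdot,0)$.

If $\Delta(Q_0)\ne0$, all the signs are constant on some $V\times(0,\bar r]$. So either every pair in this set is bad, or none is. Lemma 6 excludes the first case. ∎

*Proof of Theorem B.* We first show that
$$|\nabla^{\ell+1}\hat h_m|\le M\quad\text{on }\lambda^2B,\qquad\text{with $M$ independent of }\rho. \tag{11}$$
For large $j$, apply Lemma 2 at order $j$ with $\rho_j=c_*\gamma j^{-1-\tau}$, and put $\lambda_j=\kappa\rho_j$. By (5) and (1),
$$|\hat h^j(x)|\le\big(|x|_1/(3\lambda_j^2)\big)^j .$$
If $j\le m$, then $\lambda\le\lambda_j$. Cauchy's estimate from the set $|x|_1\le2.5\lambda_j^2$ then bounds $|\nabla^{\ell+1}\hat h^j|$ on $\lambda^2B$ by $C\lambda_j^{-2\ell-2}(5/6)^j$. These bounds are summable in $j$. The finitely many remaining $\hat h^j$ are fixed polynomials, so (11) follows.

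For $x\in\lambda^2B$, let $Q_x\in\mathcal Q$ consist of the terms of degrees $2,\dots,\ell$ of $y\mapsto\hat h_m(x+y)$. Once $m\ge\ell$, we have $Q_0=\hat h^2+\dots+\hat h^\ell$. Take $V$ and $\bar r$ from Lemma 7, with $\bar r\le1/M$. By (11), all the $Q_x$ lie in $V$ when $\rho$ is small.

Let $r\le\bar r$. Consider a path in $\lambda^2B$, parallel to any subspace $\Lambda$, of diameter at least $r$. Start at an endpoint $x$ of a diameter, and follow the path towards the other endpoint until it first reaches distance $r$ from $x$, at a point $x+re_1$. Complete $e_1$ to an orthonormal basis of $\Lambda$. By the intermediate value theorem, this arc contains points $x+ry_j$, where the $y_j$ form a configuration and $|y_j|\le1$.

The pair $(Q_x,r)$ is not bad. By Taylor's formula and (11), some $j$ therefore satisfies
$$\big|\Pi_\Lambda\big(\nabla\hat h_m(x+ry_j)-\nabla\hat h_m(x)\big)\big|\ge3r^p-Mr^{\ell}\ge2r^p .$$
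So $|\Pi_\Lambda\nabla\hat h_m|\ge r^p$ somewhere on the path.

Finally, let $r\le\lambda^2$. A path in $B$ of diameter at least $r$ rescales to a path in $\lambda^2B$ of diameter at least $r^2$, and $\nabla h_m(x)=\nabla\hat h_m(\lambda^2x)$. Hence $h_m$ is $(2p,\lambda^2)$-steep for small $\rho$. For any fixed $b>0$ we have $\lambda^2\ge e^{-bm}$ when $\rho$ is small, so Proposition 4 applies with exponent $2p$. ∎

## 7. Condition (G) is not prevalent

This section is not used in the proofs. It explains why Theorem B is needed.

**Proposition 8.** *Let $n\ge3$. No cubic polynomial sufficiently close to $P_0=x_3+x_1x_2+x_1^3$ belongs to $SDM^{\tau'}_{\gamma'}(U)$, for any $\gamma'>0$, any $\tau'\ge0$ and any neighbourhood $U$ of $0$.*

*Proof.* Put $F_P(x,v)=(\nabla P(x)\cdot v,\ \nabla^2P(x)v\cdot v)$ and $e=(1,0,\dots,0)$. Then
$$F_{P_0}(0,v)=(v_3,\,2v_1v_2),\qquad F_{P_0}(x,e)=(x_2+3x_1^2,\,6x_1).$$
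So $F_{P_0}(0,e)=0$, and both partial differentials $\partial_vF_{P_0}$ and $\partial_xF_{P_0}$ are surjective at $(0,e)$.

For $P$ near $P_0$, the implicit function theorem gives $v_0$ near $e$ with $F_P(0,v_0)=0$. Applied again, it gives for every $v$ near $v_0$ a point $x(v)$ with $F_P(x(v),v)=0$, and $x(v)\to0$ as $v\to v_0$. Choose $v\in\mathbb Q^n$ so close to $v_0$ that $x(v)\in U$. The SDM implication fails at $x(v)$ for $\Lambda=\mathbb Rv$. ∎

Prevalent sets are dense, so this contradicts the prevalence statements for SDM functions in [BN] and in the appendix of [B]. The generic stability asserted in [B] nevertheless holds, by Theorem B or by [BFN].
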